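\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\half}{\tfrac12}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\trm}{\operatorname{tr}_m\text{-}\Ind}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title[Slooten's Springer correspondence]{A short proof of Slooten's
combinatorial Springer correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Slooten's theorem that, for a graded Hecke algebra of
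type $B$ whose labels have ratio $m\in\frac12\Z$, truncated induction matches
the real tempered central characters with the similarity classes of
$m$-symbols, and that each class is in bijection with the set of generic central
characters which specialize to the given one. The proof rests on one explicit
formula, which attaches a partition to a symbol for every real $m$.
\end{abstract}
\maketitle
\begin{small}\tableofcontents\end{small}

\section{Introduction}

The subject of this article is the combinatorial Springer correspondence which
Slooten constructed in \cite{S} for graded Hecke algebras of type $B$ and $C$
with unequal labels.

Let $W_0$ be the Weyl group of type $B_n$, and consider the graded Hecke algebra
with label $k_1\neq0$ on the long roots and $k_2=mk_1$ on the short roots. The
real central characters of its irreducible tempered modules form the set
$\CC_m(n)$ of orbits $W_0c_L$, where $c_L$ is the center of a residual subspace
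$L$. For $m=\half$ and $m=1$ these orbits correspond to unipotent classes, and
so have Springer correspondents. For every $m\in\half\Z$, Slooten uses truncated
induction to define a set $\Sigma_m(W_0c_L)\subset\hat W_0$ which plays the same
role. His main result, contained in the theorems of \cite[\S\S5.8--5.9]{S}, has
three parts.
\begin{itemize}
\item[(1)] $\Sigma_m$ is a bijection from $\CC_m(n)$ to the set of similarity
classes of $m$-symbols.
\item[(2)] Its inverse is the composite of two explicit maps $\psi_m$ and
$f^{BC}_m$, which pass through a set $\UU_m(n)$ of partitions, the ``unipotent
classes''.
\item[(3)] $\Sigma_m(W_0c_L)$ is in bijection with the set of generic central
characters which specialize to $W_0c_L$.
\end{itemize}
We prove all three in Theorem \ref{main}. The conjectures of \cite{S} about
modules are not discussed here.

The proof in \cite{S} connects Young tableaux by sequences of flips, establishes
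the transitivity of truncated induction, determines case by case how induction
changes a symbol, and analyses $\psi_m$ by a further induction. We need none of
these steps. Instead we list the entries $z_1\geq z_2\geq\cdots$ of the suitably
normalized symbol of $A\in\hat W_0$, form the numbers $2z_k+2k-1$, and average
neighbours which are in increasing order. The result is a partition $\la(A)$
with two properties. First, induction by the trivial character of $S_t$ gives
only constituents whose partition dominates $\la(A)\cup(t,t)$, and this bound is
attained. Second, a telescoping sum expresses the central character in terms of
$\la(A)$. The second property holds for all real $m$, so that (3) follows by
counting at $m\pm\frac14$. The only outside results used are Pieri's rule and
the classification of residual subspaces by Heckman and Opdam \cite{HO}, both of
which are also inputs to \cite{S}. From \cite{S} we take definitions, but no
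lemmas.

Several of the ideas have earlier sources. The splitting of a Young diagram into
rows and columns, and the idea of perturbing $m$, are Slooten's. The symbols go
back to Lusztig \cite{L1}. A running defect like our $d_k$ occurs in the
algorithm of Lusztig and Spaltenstein for spin groups \cite{LS}, which belongs
to $m\in\frac14+\half\Z$ and which Ciubotaru and Kato \cite[\S4.4]{CK} have
identified with Slooten's splitting. That the $a$-function is monotone for the
dominance order on merged symbols is observed, for the symbols of
\cite[Ch.~22]{L2}, by Geck and Iancu \cite[\S3]{GI}. Waldspurger \cite{W},
building on work of Shoji, uses shuffles of the parts of a double partition,
and merged symbols with real parameters. For the meaning of the correspondence
in terms of modules we refer to Opdam and Solleveld \cite{OS} and to Kato
\cite{K}, who combine Slooten's results with analytic and geometric methods.

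Section \ref{prelim} collects the definitions and the two outside results. In
section \ref{combi} we introduce $\la(A)$, establish its two properties, and
deduce the theorem. Section \ref{examples} contains examples.

\section{Residual subspaces and symbols}\label{prelim}

We rescale so that $k_1=1$ and $k_2=m$. Replacing $m$ by $-m$ does not change
the residual subspaces. In the other definitions of \cite{S} it transposes Young
diagrams and interchanges the two members of a double partition. It is therefore
enough to prove the theorem for $m\geq0$.

A partition is written in \emph{decreasing} order and padded with infinitely
many zeros; when we count parts, or call them distinct, we mean the non-zero
ones. We write $\cup$ for the union of the lists of parts and $\geq$ for the
dominance order. The set $\PP_{n,2}$ of double partitions of $n$ is identified
with $\hat W_0$, the trivial character being $((n),\emptyset)$.

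\subsection{Residual subspaces}\label{residual}
For an affine subspace $L\subset\R^n$, let $R_L$ consist of those roots
$\pm e_i\pm e_j$, $\pm e_i$ which are constant on $L$. Then $L$ is
\emph{residual} if
\[
\#\{\alpha\in R_L\mid\alpha(L)=k_\alpha\}
=\#\{\alpha\in R_L\mid\alpha(L)=0\}+\operatorname{codim}L .
\]
Its \emph{center} $c_L$ is its point nearest to the origin. For a partition
$\mu$, let $c_m(\mu)$ be the vector with one coordinate $m+j-i$ for each box of
$\mu$, where $i$ is the row and $j$ the column of the box. For a partition
$\kappa$, let $\sigma_\kappa$ be the concatenation of the strings
$(-\frac{t-1}2,-\frac{t-3}2,\dots,\frac{t-1}2)$, where $t$ runs over the parts
of $\kappa$. The classification in \cite{HO} reads as follows.
\begin{itemize}
\item[(H1)] Up to $W_0$, the residual subspaces are the subspaces $L(\kappa,c)$
with root system $A_{\kappa_1-1}\times A_{\kappa_2-1}\times\dots\times B_l$ and
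center $(\sigma_\kappa,c)$. Here $|\kappa|+l=n$, and $c\in\R^l$ is a residual
point for $B_l$.
\item[(H2)] For generic $m$, the residual points for $B_l$ are the conjugates of
the points $c_m(\mu)$ with $|\mu|=l$.
\item[(H3)] Let $m\in\half\Z_{\geq0}$. For $c\in\R^l$, let $M_j$ be the number
of coordinates of absolute value $j$. Put $D_j=M_j-M_{j+1}$ for $j>0$, and
$D_0=2M_0-M_1$. The residual points for $B_l$ are the conjugates of those
$c_m(\mu)$, $|\mu|=l$, which satisfy, for all $j\in m+\Z$,
\[
D_j\in\{0,1\}\ \text{ if } j\geq m,\qquad
D_j\in\{-1,0\}\ \text{ if } 0\leq j<m .
\]
\end{itemize}
Thus the generic central characters are the orbits of the points
$c_m(\kappa,\mu)=(\sigma_\kappa,c_m(\mu))$ with $(\kappa,\mu)\in\PP_{n,2}$. They
are distinct (see the proof of Corollary \ref{Phi}), so those which specialize
to $W_0c_L$ at a given $m$ are indexed by
\[
C_m(W_0c_L)=\{(\kappa,\mu)\in\PP_{n,2}\mid c_m(\kappa,\mu)\in W_0c_L\}.
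\]

In the situation of (H3), the \emph{jumps} of a residual point $c$ are the
positive $j\in m+\Z$ for which $D_j$ takes the larger of its two permitted
values. One more jump, namely $0$ if $m\in\Z$ and $-\half$ otherwise, is added
when this is needed to make their number congruent to $\ceil m$ modulo $2$. We
write $\nu(c)$ for the partition with parts $2j+1$, where $j$ runs over the
jumps.

\subsection{Symbols and truncated induction}
Let $m\in\R$ and let $A=(\xi,\eta)$ be a double partition. We give each part,
zero or not, an \emph{entry}:
\[
\xi_i\longmapsto\xi_i+m-2i+1,\qquad \eta_j\longmapsto\eta_j-m-2j+1 .
\]
Let $z(A)=(z_1\geq z_2\geq\cdots)$ be the list of all entries. If
$m\in\half\Z_{\geq0}$ and $N$ is large, the $m$-symbol of \cite{S} is obtained
by keeping the first $N+\ceil m$ entries of $\xi$ as top row and the first $N$
entries of $\eta$ as bottom row, and adding $2N+2\ceil m-m-1$ to all of them.
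Similarity of symbols and the $a$-function are therefore given by
\[
A\sim_mB\iff z(A)=z(B),\qquad
a_m(A)=\sum_{k\geq1}(k-1)\bigl(z_k(A)-z_k(\emptyset)\bigr).
\]
The differences $z_k(A)-z_k(\emptyset)$ vanish for large $k$, and their sum is
$|A|$.

For $A\in\PP_{l,2}$ and $|\kappa|=n-l$, let $\Ind(\triv_\kappa\otimes A)$ be the
character induced from $S_\kappa\times W_0(B_l)$ to $W_0$. The set of its
constituents with maximal $a_m$ is denoted by $\trm(\triv_\kappa\otimes A)$.
Pieri's rule (see \cite[\S6.1]{GP}) says that the constituents of
$\Ind(\triv_t\otimes(\xi,\eta))$ are the $(\xi',\eta')\in\PP_{l+t,2}$ with
\begin{equation}\label{pieri}
\xi'_i\geq\xi_i\geq\xi'_{i+1},\qquad\eta'_i\geq\eta_i\geq\eta'_{i+1}
\qquad\text{for all }i .
\end{equation}

\subsection{Springer correspondents}\label{sigma}
Let $m\in\half\Z_{\geq0}$ and let $c\in\R^l$ be a residual point with jumps
$j_1>\dots>j_K$. Put $d_1=m$, and let $d_{k+1}=d_k-1$ if $d_k>0$ and
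$d_{k+1}=d_k+1$ otherwise. Define $A(c)=(\xi,\eta)$ by assigning
\begin{equation}\label{standard}
b_k=j_k-|d_k|+1\qquad(1\leq k\leq K)
\end{equation}
to $\xi$ if $d_k>0$ and to $\eta$ otherwise. This combines the two formulas of
\cite[\S5.4]{S}; we shall see in Lemma \ref{distinct} that $A(c)\in\PP_{l,2}$.
For $L=L(\kappa,c)$, Slooten's definition is
\begin{equation}\label{defsigma}
\Sigma_m(W_0c_L)=\bigcup_{A\sim_mA(c)}\trm(\triv_\kappa\otimes A).
\end{equation}

\section{The combinatorial Springer correspondence}\label{combi}

\subsection{The partition of a symbol}
Here $m$ is any real number. For a double partition $A=(\xi,\eta)$ put
\[
u_k=u_k(A)=2z_k+2k-1 .
\]
Among three entries, two belong to the same partition and so differ by at least
$2$. Hence $z_k\geq z_{k+2}+2$, that is,
\begin{equation}\label{two}
u_k\geq u_{k+2}.
\end{equation}
Call $(k,k+1)$ an \emph{ascent} if $u_k<u_{k+1}$. By \eqref{two}, two ascents
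never overlap.

\begin{defn}
The sequence $\la(A)=(\la_1,\la_2,\dots)$ is obtained from $(u_1,u_2,\dots)$ by
replacing the two terms of every ascent by their mean.
\end{defn}

A \emph{shuffle} of $A$ is a list $b_1,b_2,\dots$ of all parts of $\xi$ and
$\eta$, zeros included, which respects the order within each. It is
\emph{sorted} if the corresponding entries decrease weakly. Given a shuffle, put
$d_k=m-i+j$, where $i$ parts of $\xi$ and $j$ parts of $\eta$ precede $b_k$.
Since $k=i+j+1$, twice the entry of $b_k$ plus $2k-1$ is equal to
\begin{equation}\label{u}
2b_k+2d_k-1\ \text{ if $b_k$ is from $\xi$},\qquad
2b_k-2d_k-1\ \text{ if $b_k$ is from $\eta$}.
\end{equation}
So a shuffle is sorted if and only if the numbers \eqref{u} never rise by more
than $2$ in one step, and they are then the $u_k$. In that case \eqref{u} gives
\begin{equation}\label{mean}
\half(u_k+u_{k+1})=b_k+b_{k+1}
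\quad\text{if $b_k$, $b_{k+1}$ are from different partitions.}
\end{equation}

\begin{lemma}\label{partition}
The sequence $\la(A)$ is weakly decreasing and eventually zero. If
$m\in\half\Z$, it is a partition.
\end{lemma}

\begin{proof}
The means $h_k=\half(u_k+u_{k+1})$ decrease weakly by \eqref{two}. If $k$ lies
in an ascent, then $\la_k$ is $h_{k-1}$ or $h_k$; if not, then
$u_{k-1}\geq u_k\geq u_{k+1}$. In both cases $h_{k-1}\geq\la_k\geq h_k$ (with
$u_0=h_0=\infty$). Far out, a sorted shuffle can be taken to alternate between
zeros of $\xi$ and zeros of $\eta$, and there $h_k=0$ by \eqref{mean}. Finally,
if $m\in\half\Z$ then all $u_k$ lie in $2m+1+2\Z$, so all $\la_k$ are integers.
\end{proof}

A \emph{pair} of $A$ consists of a part $\xi_i$ and a part $\eta_j$, possibly
zero, whose entries differ by at most $1$. Its \emph{weight} is $\xi_i+\eta_j$.

\begin{lemma}\label{pairs}
Let $t$ be a positive integer.
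\begin{itemize}
\item[(i)] If $A$ arises from $B$ by deleting a pair of weight $t$, then
$\la(B)=\la(A)\cup(t,t)$.
\item[(ii)] If $t$ occurs at least twice in $\la(B)$, then $B$ has a pair of
weight $t$.
\item[(iii)] Every $A$ arises from some $B$ by deleting a pair of weight $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In a sorted shuffle of $B$ the pair occupies adjacent places $p,p+1$, since
entries of the same partition are at least $2$ apart. We have $u_p\leq u_{p+1}$,
so $\la_p=\la_{p+1}=t$ by \eqref{mean}. Deleting the pair changes none of the
other $d_k$, so it merely deletes $u_p,u_{p+1}$ from the list \eqref{u}. By
\eqref{two},
\[
u_{p-1}\geq u_{p+1}\geq u_p\geq u_{p+2}.
\]
Hence the new shuffle is sorted, and no ascent other than $(p,p+1)$ is lost or
created.

(ii) Either an ascent has mean $t$, or two consecutive $u_k$ are equal to $t$.
So for some $p$ we have $u_p\leq u_{p+1}$, with mean $t$. Then
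$z_p-z_{p+1}\leq1$, and $b_p,b_{p+1}$ form a pair, of weight $t$ by
\eqref{mean}.

(iii) Put $\xi_0=\eta_0=\infty$, and consider triples $(a,i,j)$ of non-negative
integers with
\[
\xi_i\geq a\geq\xi_{i+1},\qquad\eta_j\geq t-a\geq\eta_{j+1}.
\]
If we insert $a$ after $\xi_i$ and $t-a$ after $\eta_j$, the difference of their
entries is $E=2(m+a-i+j)-t$. There is a triple with $E<-1$: take $a=0$ and $i$
large. Every triple has a successor, namely $(a,i-1,j)$ if $\xi_i=a$, or else
$(a,i,j+1)$ if $\eta_{j+1}=t-a$, or else $(a+1,i,j)$. Each such step raises $E$
by $2$, so we reach a triple with $|E|\leq1$.
\end{proof}

\subsection{Truncated induction}
In this subsection $m\in\half\Z$. For $k\geq0$ put $U_k=u_1+\dots+u_k$ and
$\Lambda_k=\la_1+\dots+\la_k$. Since $z_1+\dots+z_k$ is the largest sum of $k$
entries,
\begin{equation}\label{max}
U_k(\xi,\eta)=\max_{i+j=k}\Bigl(2\sum_{p\leq i}\xi_p+2\sum_{p\leq j}\eta_p
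+2m(i-j)-(i-j)^2\Bigr).
\end{equation}
We have $\Lambda_k=U_k$ unless $(k,k+1)$ is an ascent. In that case
$u_{k+1}=u_k+2$, and
\[
\Lambda_k=\half(U_{k-1}+U_{k+1})=U_k+1 .
\]
With Lemma \ref{partition}, this shows that $\Lambda$ is the least concave
majorant of $U$.

\begin{lemma}\label{dominance}
Let $B,B'\in\PP_{n,2}$ and $\la(B)\geq\la(B')$. Then $a_m(B)\leq a_m(B')$, with
equality only if $B\sim_mB'$. In particular, $\la(B)=\la(B')$ if and only if
$B\sim_mB'$.
\end{lemma}

\begin{proof}
We have $U_k(B)\geq\Lambda_k(B)-1\geq\Lambda_k(B')-1\geq U_k(B')-1$. As
$U_k(B)-U_k(B')$ is even, it is non-negative. Summation by parts gives
\[
a_m(B')-a_m(B)=\half\sum_k\bigl(U_k(B)-U_k(B')\bigr)\geq0,
\]
and equality forces $z(B)=z(B')$.
\end{proof}

\begin{lemma}\label{bound}
If $B$ occurs in $\Ind(\triv_t\otimes A)$, then $\la(B)\geq\la(A)\cup(t,t)$.
\end{lemma}

\begin{proof}
Let $A=(\xi,\eta)$ and $B=(\xi',\eta')$. By \eqref{pieri} we have
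$\sum_{p\leq i}\xi'_p\geq\sum_{p\leq i}\xi_p$ and
$\sum_{p>i+1}\xi'_p\leq\sum_{p>i}\xi_p$, and likewise for $\eta$. Comparing the
term $(i,j)$ of \eqref{max} for $A$ with the terms $(i,j)$ and $(i+1,j+1)$ for
$B$, we get
\[
U_k(B)\geq U_k(A),\qquad U_{k+2}(B)\geq U_k(A)+2t .
\]
Thus $k\mapsto\Lambda_k(B)$ and $k\mapsto\Lambda_{k+2}(B)-2t$ are concave
majorants of $U(A)$. This gives
\[
\Lambda_{k+e}(B)\geq\Lambda_k(A)+et
\]
for $e=0,2$, and then for $e=1$ by concavity. Every partial sum of
$\la(A)\cup(t,t)$ consists of the first $k$ terms of $\la(A)$ and $e\leq2$
copies of $t$, so the lemma follows.
\end{proof}

\begin{prop}\label{induction}
Let $A_0\in\PP_{l,2}$, $\nu=\la(A_0)$ and $|\kappa|=n-l$. Then
\[
\bigcup_{A\sim_mA_0}\trm(\triv_\kappa\otimes A)
=\{B\in\PP_{n,2}\mid\la(B)=\nu\cup\kappa\cup\kappa\}.
\]
\end{prop}

\begin{proof}
Let $A\sim_mA_0$. Ordinary induction is transitive and $\cup$ respects
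dominance. So by Lemma \ref{bound}, every constituent $B$ of
$\Ind(\triv_\kappa\otimes A)$ has $\la(B)\geq\nu\cup\kappa\cup\kappa$. By Lemma
\ref{pairs} we can insert pairs of weights $\kappa_1,\kappa_2,\dots$
successively into $A$, and the result attains this bound. It is a constituent,
because inserting a pair satisfies \eqref{pieri}. By Lemma \ref{dominance},
$\trm(\triv_\kappa\otimes A)$ therefore consists of exactly those constituents
which attain the bound.

Conversely, let $\la(B)=\nu\cup\kappa\cup\kappa$. By Lemma \ref{pairs} we can
delete pairs of weights $\kappa_1,\kappa_2,\dots$ successively from $B$. This
leaves some $A\in\PP_{l,2}$ with $\la(A)=\nu$. Then $A\sim_mA_0$, and $B$ is a
constituent of $\Ind(\triv_\kappa\otimes A)$ which attains the bound.
\end{proof}

\subsection{Splitting and confluence}
Let $m$ be real again. For $t\in\R$ let $[t]$ be the function $q^t-q^{-t}$ of
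$q>0$. Then $[-t]=-[t]$, and the $[t]$ with $t>0$ are linearly independent. Put
$[\la]=\sum_k[\la_k]$, and for $c\in\R^n$ put
\[
\Delta(c)=\sum_i\bigl([2c_i+1]-[2c_i-1]\bigr)
=(q-q^{-1})\sum_i\bigl(q^{2c_i}+q^{-2c_i}\bigr).
\]
The second expression shows that $\Delta(c)=\Delta(c')$ if and only if
$W_0c=W_0c'$. The first telescopes along strings:
\begin{equation}\label{string}
\Delta(x,x+1,\dots,x+b-1)=[2b+2x-1]-[2x-1],\qquad
\Delta(\sigma_\kappa)=2[\kappa].
\end{equation}

\begin{defn}\label{split}
Fill the Young diagram of $\mu$ with the coordinates of $c_m(\mu)$, put $d=m$,
and repeat the following step indefinitely. Let $r$ and $s$ be the lengths,
possibly zero, of the first row and the first column of the remaining diagram.
\begin{itemize}
\item If $r+d\geq s-d$, we may remove that row, make $r$ the next part of $\xi$,
and lower $d$ by $1$.
\item If $r+d\leq s-d$, we may remove that column, make $s$ the next part of
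$\eta$, and raise $d$ by $1$.
\end{itemize}
Any resulting $(\xi,\eta)$ is a \emph{splitting} of $\mu$. A double partition is
\emph{$m$-attached} to $(\kappa,\mu)$ if it is obtained from a splitting of
$\mu$ by successively inserting pairs whose weights are the parts of $\kappa$.
\end{defn}

Note that $d$ is the number in the corner of the remaining diagram. Apart from
allowing ties, the splitting is that of \cite[\S5.5]{S}. We write
$\rho=\la(\emptyset)$.

\begin{prop}\label{character}
If $B$ is $m$-attached to $(\kappa,\mu)$, then
\[
[\la(B)]=[\rho]+\Delta(c_m(\kappa,\mu)).
\]
\end{prop}

\begin{proof}
By Lemma \ref{pairs}(i) and \eqref{string}, each part $t$ of $\kappa$
contributes $2[t]$ to both sides. So let $B$ be a splitting of $\mu$. The order
of removal is a shuffle of $B$, in which $d_k$ is the value of $d$ at step $k$.
Its $k$-th number \eqref{u} is $v_k=2\max(r+d,s-d)-1$.

Removing a row from a non-empty diagram lowers $r+d$ and preserves $s-d$, and
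for a column it is the other way round. So $v_k\geq v_{k+1}$ at these steps.
Once the diagram is empty, we have $v_k=2|d_k|-1$ and
$|d_{k+1}|=\bigl||d_k|-1\bigr|$. Hence $v_k$ goes on decreasing until $|d_k|$
equals the distance $\delta$ from $m$ to $\Z$, say at $k=N+1$. Thus
\begin{equation}\label{tail}
v_1\geq\dots\geq v_{N+1},\qquad
(v_{N+1},v_{N+2},\dots)=(2\delta-1,1-2\delta,2\delta-1,1-2\delta,\dots).
\end{equation}
It follows that the shuffle is sorted, that $v_k=u_k(B)$, and that
$\la(B)=(v_1,\dots,v_N)$.

A row removed at step $k$ contains the string $(d_k,\dots,d_k+b_k-1)$. A column
contains, up to sign, the string $(-d_k,\dots,-d_k+b_k-1)$. The even function
$V(d)=(q^{2d}+q^{-2d})/(q-q^{-1})$ satisfies $V(d)-V(d-1)=[2d-1]$. So by
\eqref{string}, in both cases step $k$ contributes $[v_k]-V(d_k)+V(d_{k+1})$ to
$\Delta(c_m(\mu))$. Summing over $k\leq N$ gives
\[
\Delta(c_m(\mu))=[\la(B)]-V(m)+V(\delta).
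\]
The case $\mu=\emptyset$ shows that $V(m)-V(\delta)=[\rho]$.
\end{proof}

\begin{cor}\label{Phi}
\emph{(i)} If $m\notin\half\Z$, then exactly one double partition
$\Phi_m(\kappa,\mu)$ is $m$-attached to $(\kappa,\mu)$, and
$\Phi_m:\PP_{n,2}\to\PP_{n,2}$ is a bijection.

\emph{(ii)} If $m\in\half\Z$, then $\Phi_{m\pm1/4}(\kappa,\mu)$ is $m$-attached
to $(\kappa,\mu)$.
\end{cor}

\begin{proof}
(i) The sets $m+\Z$, $-m+\Z$ and $\half\Z$ are disjoint. Hence the orbit of
$c_m(\kappa,\mu)$ determines the lengths of the diagonals of $\mu$, so it
determines $\mu$, and then $\kappa$ by \eqref{string}. By Proposition
\ref{character}, the sets of double partitions attached to the various
$(\kappa,\mu)\in\PP_{n,2}$ are therefore disjoint. They are non-empty subsets of
$\PP_{n,2}$, and there are $|\PP_{n,2}|$ of them.

(ii) Each condition in Definition \ref{split} and in the definition of a pair is
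a weak inequality between $2m$ and an integer. If it holds for $2m\pm\half$,
then it holds for the integer $2m$.
\end{proof}

\subsection{Unipotent classes}
From now on $m\in\half\Z_{\geq0}$. Taking $\mu=\emptyset$ in \eqref{tail}, we
find
\begin{equation}\label{empty}
u(\emptyset)=\begin{cases}
(2m-1,2m-3,\dots,1,\ -1,1,-1,1,\dots)&\text{if }m\in\Z,\\
(2m-1,2m-3,\dots,2,\ 0,0,0,0,\dots)&\text{if }m\notin\Z.
\end{cases}
\end{equation}
So $\rho$ has the $\floor m$ parts $2j+1$ with $j\in m+\Z$, $0\leq j<m$, and
$|\rho|=\floor{m^2}$. Differentiation at $q=1$ shows that
\begin{equation}\label{size}
[\la]=[\rho]+\Delta(c),\ c\in\R^l\quad\Longrightarrow\quad
|\la|=2l+\floor{m^2}.
\end{equation}

Following \cite[\S5.9]{S}, let $\UU_m(n)$ be the set of partitions of
$2n+\floor{m^2}$ in which every part congruent to $2m$ modulo $2$ has even
multiplicity, and at least $\floor m$ different parts have odd multiplicity.
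Every partition $\la$ is uniquely of the form $\nu\cup\kappa\cup\kappa$, where
$\nu$ has distinct parts. For $\la\in\UU_m(n)$, Slooten's Bala--Carter map is
\[
f^{BC}_m(\la)=W_0c_L,\qquad\text{where }L=L(\kappa,c)\text{ and }\nu(c)=\nu .
\]
The next two lemmas show that $c$ exists and is unique up to conjugacy.

\begin{lemma}\label{jumps}
Let $c\in\R^l$ be conjugate to some $c_m(\mu)$. Then $c$ is residual if and only
if $[\rho]+\Delta(c)=[\nu]$ for a partition $\nu$ with distinct parts. In this
case $\nu=\nu(c)\in\UU_m(l)$.
\end{lemma}

\begin{proof}
The function $[\rho]+\Delta(c)$ is a linear combination of the $[2j+1]$ with
$0\leq j\in m+\Z$. The coefficient of $[2j+1]$ is $D_j$ for $j\geq m$ and
$D_j+1$ for $j<m$. So (H3) says precisely that all coefficients are $0$ or $1$,
and the positive jumps are the positive $j$ with coefficient $1$. The number of
parts of $\nu$ is the sum of the coefficients, which is $m+2M_0$ if $m\in\Z$ and
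$\floor m+M_{1/2}$ otherwise. For $m\in\Z$, parity now shows that $1$ is a part
of $\nu$ exactly when $0$ is a jump. Hence $\nu=\nu(c)$, and $\nu\in\UU_m(l)$ by
\eqref{size}.
\end{proof}

\begin{lemma}\label{distinct}
For a partition $\nu$ with distinct parts, the following are equivalent:
\begin{itemize}
\item[(a)] $\nu=\nu(c)$ for a residual point $c\in\R^l$;
\item[(b)] $\nu\in\UU_m(l)$;
\item[(c)] $\nu=\la(A)$ for some $A\in\PP_{l,2}$.
\end{itemize}
If \emph{(a)} holds, then \emph{(c)} holds with $A=A(c)$.
\end{lemma}

\begin{proof}
Lemma \ref{jumps} gives (a)$\Rightarrow$(b).

(c)$\Rightarrow$(a). By Corollary \ref{Phi}, $A$ is $m$-attached to some
$(\kappa,\mu)$. As $\nu$ has no repeated part, $\kappa=\emptyset$ by Lemma
\ref{pairs}(i). Now apply Proposition \ref{character} and Lemma \ref{jumps}.

(b)$\Rightarrow$(c). The parts of $\nu$ lie in $2m+1+2\Z$ and their number is at
least $\floor m$. If $m\in\Z$, this number is congruent to $|\nu|$, hence to
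$m$, modulo $2$. So after appending a zero to $\nu$ if necessary (which happens
only for $m\notin\Z$), we can write $\nu=(2j_1+1>\dots>2j_K+1)$ with
$K\in\ceil m+2\Z_{\geq0}$. Define $d_k$ and $b_k$ as in \S\ref{sigma}, with
$b_k=0$ for $k>K$. At each step $j_k$ drops by at least $1$ and $|d_k|$ by at
most $1$. Moreover, if $K>0$ then $d_K=1$ for $m\in\Z$ and $d_K=\half$
otherwise. Hence $b_1\geq\dots\geq b_K\geq0$, and the $b_k$ form a shuffle of a
double partition $A$. Its numbers \eqref{u} are $2b_k+2|d_k|-1$. These are
$2j_1+1,\dots,2j_K+1$, followed by $-1,1,-1,1,\dots$ if $m\in\Z$ and by zeros
otherwise. So the shuffle is sorted and $\la(A)=\nu$. The implications already
proved give $\nu\in\UU_m(|A|)$, whence $|A|=l$. If $\nu=\nu(c)$, the $j_k$ are
the jumps of $c$, so $A=A(c)$.
\end{proof}

It remains to recognize $\la$ as the map $\psi_m$ of \cite[\S5.9]{S}, which is
defined as follows. Take the $m$-symbol of $A$ with $N$ large, and drop its
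leading zero if $m\notin\Z$. From left to right, its first $2N$ places alternate
between the rows, beginning in the top row if $m\in\Z$ and in the bottom row
otherwise. The remaining $\floor m$ places are in the top row.
\begin{enumerate}
\item Rearrange the entries so that they increase from left to right, and
subtract the symbol of $\emptyset$. This leaves rows $\alpha$ (top) and $\beta$
(bottom), numbered from the left. Replace $\alpha_i$ by $2\alpha_i+2i-1$ and
$\beta_i$ by $2\beta_i+2i-2$.
\item Sort the first $2N$ numbers increasingly.
\item Subtract $0,1,\dots,2N-1$ from them. From the others subtract $2N$ if
$m\in\Z$, and $2N-1$ otherwise.
\item Replace neighbours $(x+1,x-1)$ by $(x,x)$, and discard zeros.
\end{enumerate}

\begin{lemma}\label{psi}
The result $\psi_m(A)$ is $\la(A)$.
\end{lemma}

\begin{proof}
First omit steps (2) and (4). The $k$-th number from the right is then $2z_k$
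plus a constant independent of $A$. For $A=\emptyset$ one obtains \eqref{empty},
so this number is always $u_k$. The ascents appear as the neighbours
$(x+1,x-1)$. Hence, before step (3), two neighbours among the first $2N$ numbers
are out of order exactly when they form an ascent, and interchanging them turns
the outcome $(x+1,x-1)$ into $(x,x)$. Since $\la(A)$ is monotone, these
interchanges complete the sorting. So step (2) averages some of the ascents, and
step (4) averages the others.
\end{proof}

We now obtain Slooten's theorem.

\begin{thm}\label{main}
Let $k_2=mk_1$ with $k_1\neq0$ and $m\in\half\Z$.
\begin{itemize}
\item[(i)] For every residual subspace $L$, the set $\Sigma_m(W_0c_L)$ depends
only on $W_0c_L$ and is a full similarity class. The map
$\Sigma_m:\CC_m(n)\to\hat W_0/\!\sim_m$ is a bijection.
\item[(ii)] The maps $\psi_m:\hat W_0/\!\sim_m\;\to\UU_m(n)$ and
$f^{BC}_m:\UU_m(n)\to\CC_m(n)$ are well defined and bijective, and
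$f^{BC}_m\circ\psi_m\circ\Sigma_m$ is the identity.
\item[(iii)] Each of the maps $\Phi_{m\pm1/4}$ restricts to a bijection
$C_m(W_0c_L)\to\Sigma_m(W_0c_L)$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $m\geq0$. For $L=L(\kappa,c)$ put
$\la_L=\nu(c)\cup\kappa\cup\kappa$. By Lemma \ref{jumps} and \eqref{string},
\begin{equation}\label{center}
[\la_L]=[\rho]+\Delta(c_L),
\end{equation}
so $\la_L$ and $W_0c_L$ determine each other. By Lemma \ref{distinct} and
Proposition \ref{induction}, the definition \eqref{defsigma} becomes
\begin{equation}\label{fibre}
\Sigma_m(W_0c_L)=\{B\in\PP_{n,2}\mid\la(B)=\la_L\}.
\end{equation}

Consider the three sets
\[
\{\la_L\mid L\text{ residual}\},\qquad\UU_m(n),\qquad\la(\PP_{n,2}).
\]
A partition $\nu\cup\kappa\cup\kappa$, where $\nu$ has distinct parts, lies in
the first, second or third of them if and only if $\nu$ satisfies, respectively,
(a), (b) or (c) of Lemma \ref{distinct} with $l=n-|\kappa|$. For the first two
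sets this holds by definition. (In the second case $l\geq0$, because $\floor m$
distinct positive numbers in $2m+1+2\Z$ have sum at least $|\rho|$.) For the
third set it is Lemma \ref{pairs}. So the three sets coincide.

Thus $W_0c_L\mapsto\la_L$ is a bijection $\CC_m(n)\to\UU_m(n)$, and its inverse
is $f^{BC}_m$ by definition. By Lemmas \ref{dominance} and \ref{psi}, $\psi_m$
is a bijection $\hat W_0/\!\sim_m\;\to\UU_m(n)$. Now (i) and (ii) follow from
\eqref{fibre}.

Finally let $(\kappa',\mu)\in\PP_{n,2}$ and $B=\Phi_{m\pm1/4}(\kappa',\mu)$. By
Corollary \ref{Phi}(ii), Proposition \ref{character} and \eqref{center},
\[
c_m(\kappa',\mu)\in W_0c_L\iff\Delta(c_m(\kappa',\mu))=\Delta(c_L)
\iff\la(B)=\la_L .
\]
Since $\Phi_{m\pm1/4}$ is a bijection of $\PP_{n,2}$, (iii) follows from
\eqref{fibre}.
\end{proof}

\begin{rem}
If $c_L$ is a residual point, then $\la_L$ has distinct parts, so only
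$\kappa'=\emptyset$ occurs in (iii). The bijection is then the splitting map,
and we recover the theorem of \cite[\S5.6]{S} on the confluence of residual
points. Also, $\la_L$ determines $\kappa$ and the orbit of $c$, so by
\eqref{center} the orbit of a residual subspace is determined by that of its
center.
\end{rem}

\section{Examples}\label{examples}

The first two examples are treated in \cite[\S6]{S} by computing successive
truncated inductions.

\subsection{Deleting pairs}
Let $m=2$ and $B=(66431,5442)$. With a bar on the parts of $\eta$, a sorted
shuffle gives
\[
\begin{array}{c|ccccccccccccc}
b_k&6&6&\bar5&4&\bar4&3&\bar4&1&\bar2&0&\bar0&0&\cdots\\
z_k&7&5&2&1&-1&-2&-3&-6&-7&-9&-11&-11&\cdots\\
u_k&15&13&9&9&7&7&7&3&3&1&-1&1&\cdots
\end{array}
\]
So $\la(B)=\nu\cup\kappa\cup\kappa$ with $\nu=(15,13,7,1)$ and $\kappa=(9,7,3)$.
Hence $B$ is a Springer correspondent for the residual subspace of type
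$A_8\times A_6\times A_2\times B_{16}$ whose residual point $c$ has jumps
$7,6,3,0$. Deleting the pairs $(\bar5,4)$, $(\bar4,3)$ and $(1,\bar2)$ leaves
$A(c)=(66,4)$.

\subsection{Averaging ascents}
Let $m=\frac72$ and $B=(4444321,94)$. Then
\[
u(B)=(14,12,14,12,10,6,8,4,0,2,0,0,\dots).
\]
There are three ascents, and $\la(B)=(14,13,13,12,10,7,7,4,1,1)$.

\subsection{The two confluence bijections}
Let $n=3$, $m=2$ and $c_L=(0,2,1)$, so that $\la_L=(5,3,1,1)$. The set
$C_2(W_0c_L)$ has two elements, with the following images.
\[
\begin{array}{c|cc}
(\kappa,\mu)&\Phi_{7/4}&\Phi_{9/4}\\ \hline
(\emptyset,111)&(11,1)&(111,\emptyset)\\
(1,11)&(111,\emptyset)&(11,1)
\end{array}
\]
Both columns form the similarity class $\Sigma_2(W_0c_L)$, but the two
bijections differ.

\end{document}
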